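\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\def\BZ{{\mathbb Z}}
\def\D{{\mathcal D}}
\def\F{{\mathcal F}}
\newcommand{\cyc}[1]{\langle #1 \rangle}
\newcommand{\tz}{\tilde z}
\newcommand{\bx}{\bar\xi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\lcm}{lcm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title[Positivity of indicators for doubles]{Positivity of Frobenius--Schur indicators for the doubles of wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove an analogue of Scharf's theorem for Drinfeld doubles. There is an absolute constant $k_0$ such that, for every prime $k\geq k_0$ and every $n$, all higher Frobenius--Schur indicators of the double of the complex reflection group $G(k,1,n)$ are non-negative integers. The same holds for the $m$-th indicators of $\D(A\wr S_n)$ whenever $A$ is abelian of odd order at least $k_0$ and prime to $m$. For $\D(S_n)$ itself, we reduce the conjectured positivity to a question about coverings of bounded degree of hyperbolic orbifolds.
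\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
This paper concerns the signs of the higher Frobenius--Schur indicators $\nu_m$ of the Drinfeld double $\D(G)$ of a finite group \cite{KSZ}. Keilberg \cite{K} studied $\Aut(\D(G))$ in order to shorten the computation of these numbers, and pointed out that no way of predicting their integrality or their signs was known. The model for a positive answer is Scharf's theorem \cite{Sc} that all indicators of $S_n$ are non-negative integers. The same has been conjectured for $\D(S_n)$. Courter \cite{Co} verified this for $n\leq10$ and Schauenburg \cite{Sch} for $n\leq18$. For $m=2$ it is a theorem of Guralnick and Montgomery \cite{GM}. Integrality was proved for $\D(S_n)$ by Iovanov, Mason and Montgomery \cite{IMM}, and for $\D(A\wr S_n)$ with $A$ abelian by Etingof \cite{E}. We prove positivity, for all $m$ and $n$ simultaneously, for infinitely many of the series $G(k,1,n)=\BZ_k\wr S_n$. We do not prove the conjecture for $\D(S_n)$.

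Several of our tools are borrowed. Generating functions over coverings are standard in the theory of symmetric orbifolds \cite{B}. The first half of the proof of Proposition \ref{prop:log} is the linear algebra of \cite{E,IMM}. The linear characters in Lemma \ref{lem:remove} are modelled on those underlying the higher Lie characters in Scharf's theorem. The count of homomorphisms in Section \ref{sec:sym} follows Liebeck and Shalev \cite{LiS}.

We work over $\mathbb C$. The letter $p$ denotes a prime, and $x_p$, $x_{p'}$ are the $p$-part and the $p'$-part of an integer or a group element $x$. A function on a finite group is \emph{positive} if it is a non-negative real combination of characters. Products of positive functions are positive, and the values of a positive function have non-negative sum. We write $\delta$ for the characteristic function of the identity.

Section \ref{sec:pre} collects the indicators into a series $F$ of symmetric functions. Section \ref{sec:log} expresses the plethystic logarithm of $F$ as a sum over dessins. Some of the summands may be negative, and Section \ref{sec:single} estimates them. The main new step comes in Section \ref{sec:blocks}. There we regroup the dessins into blocks, each consisting of coverings of a fixed degree $N$ of a fixed orbifold, in such a way that every cone order divides $N$. Spherical and Euclidean blocks are treated in Section \ref{sec:flat}. In a hyperbolic block the divisibility yields a covering of large genus, and its contribution outweighs all negative terms. This gives the main result in Section \ref{sec:main}.

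\begin{theorem}
There is an absolute constant $k_0$ with the following properties.
\begin{enumerate}
\item If $k\geq k_0$ is prime, then $\nu_m(V)$ is a non-negative integer for all $m,n\geq1$ and every simple $\D(G(k,1,n))$-module $V$.
\item If $A$ is abelian of odd order at least $k_0$ and $\gcd(m,|A|)=1$, then $\nu_m(V)$ is a non-negative integer for all $n\geq1$ and every simple $\D(A\wr S_n)$-module $V$.
\end{enumerate}
\end{theorem}

The constant is effective but very large. In Section \ref{sec:sym} we return to $\D(S_n)$, and show that every block is non-negative, with the possible exception of hyperbolic blocks whose degree is below an absolute bound.

\section{Preliminaries}\label{sec:pre}
Fix $m\geq1$ and an abelian group $A$ of odd order, with $A=1$ or $|A|\geq84^4$. We assume that either $\gcd(m,|A|)=1$, or $|A|=k$ is a prime dividing $m$. We call the latter the \emph{prime case}.

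The simple $\D(G)$-modules correspond to conjugacy classes of pairs $(u,\chi)$, with $\chi$ an irreducible character of $C_G(u)$. By \cite{KSZ,IMM},
\begin{equation}\label{eq:nu}
\nu_m(u,\chi)=\frac1{|C_G(u)|}\sum_{a^m=b^m,\ ba^{-1}=u}\chi(a^m).
\end{equation}
We regard $G_n=A\wr S_n$ as the automorphism group of a free $A$-set with $n$ orbits. Each cycle of $u\in G_n$ has a type $\tau$, consisting of its length and its monodromy in $A$. The centralizer of $u$ is $\prod_\tau A_\tau\wr S_{r_\tau}$, with each $A_\tau$ abelian. Take an alphabet $X_{\tau,\eta}$ for every $\tau$ and every linear character $\eta$ of $A_\tau$. The pairs $(u,\chi)$ then index the products $s_{u,\chi}$ of Schur functions in these alphabets. For $z$ commuting with $u$,
\[
\ch(u,z):=\sum_\chi\chi(z)s_{u,\chi}=\prod\Big(\sum_\eta\eta(t)\,\mathsf p_r(X_{\tau,\eta})\Big),
\]
where $\mathsf p_r$ is a power sum and the product is over the cycles of $z$ in $\prod_\tau A_\tau\wr S_{r_\tau}$, of length $r$ and monodromy $t\in A_\tau$ \cite[Chapter I, Appendix B]{M}. Define $F$ and $L$ by
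\[
F=\sum_{n\geq0}\sum_{(u,\chi)}\nu_m(u,\chi)s_{u,\chi}=\exp\sum_{j\geq1}\frac{\mathsf p_j[L]}j,
\]
where the plethysm $\mathsf p_j[\,\cdot\,]$ is $\mathbb C$-linear. By \cite[Theorem 2.1]{E} the Schur coefficients of $F$ are integers. By induction on the degree, so are those of $L$. If the latter are non-negative, then $F$ is the character of a symmetric algebra and is Schur positive. So it suffices to prove that the coefficients of $L$ are non-negative.

Let $\Gamma=\cyc{a,b\mid a^m=b^m=1}$ and $u=ba^{-1}$. A \emph{dessin} is a finite transitive $\Gamma$-set $D$. Its black vertices, white vertices and faces are the cycles of $a$, $b$ and $u$. They are the points over $0,1,\infty$ of a branched covering $\Sigma_D$ of the sphere, whose genus we denote by $g(D)$; see \cite{JS}. Put $m_v=m/|v|$ for a vertex $v$. The stabilizer $H_D\leq\Gamma$ of a point is the orbifold fundamental group of $\Sigma_D$ with the faces removed and a cone point of order $m_v$ at each vertex. The group $\Aut(D)=N_\Gamma(H_D)/H_D$ acts faithfully on $\Sigma_D$, with cyclic point stabilizers. We call $v$ \emph{$p$-deficient} if $p\mid m_v$, and we call $D$ $p$-deficient if it has such a vertex.

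\begin{lem}\label{lem:two}
The largest value of $(m_v)_p$ is attained by at least two vertices of $D$. If $p$ is odd and there are exactly two, then no automorphism exchanges them.
\end{lem}
\begin{proof}
The lengths of the black vertices and those of the white vertices have the same sum. The terms of least $p$-adic valuation in this equality must cancel modulo a higher power of $p$. One term cannot do so. For odd $p$, neither can two equal terms on the same side.
\end{proof}

Let $\deg\colon\Gamma\to\BZ/m$ send $a$ and $b$ to $1$. It vanishes on the loops around faces. An automorphism of $D$ has \emph{non-zero degree} if its representatives have degree outside $\deg(H_D)$.

\begin{df}
For $z\in\Aut(D)$, set $\varphi_p(z)=1$ if $z_p=1$ or $D/\cyc z$ is not $p$-deficient. Otherwise set $\varphi_p(z)=-1/(p-1)$ if $z_p$ has order $p$ and non-zero degree, and $\varphi_p(z)=0$ if not. Put $\varphi=\prod_{p\mid m}\varphi_p$.
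\end{df}

For $z_p\neq1$, the quotient $D/\cyc z$ is $p$-deficient precisely when $D$ is, or the subgroup of order $p$ in $\cyc z$ fixes a vertex. So $\varphi_p(z)$ depends only on $\cyc{z_p}$.

\begin{lem}\label{lem:cyclic}
If $\Aut(D)$ has a normal $p$-complement and a cyclic Sylow $p$-subgroup, then $\varphi_p$ is positive.
\end{lem}
\begin{proof}
The function factors through the cyclic quotient by the complement. There it is $1$, or $\delta$, or $\delta-\frac1{p-1}1_S$, where $S$ is the set of elements of order $p$. Each of these is positive.
\end{proof}

\section{The plethystic logarithm}\label{sec:log}
For an abelian group $Z$, a homomorphism $H_D\to Z$ amounts to a free $Z$-set with a commuting action of $\Gamma$ and with quotient $D$. We call it a $Z$-cover of $D$. For $z\in\Aut(D)$ put
\[
Q(D,z)=\frac1{|A|}\sum_{x\in\Hom(H_D,A)}\ \sum_{\tz}\ch(u,\tz),
\]
where $u$ acts on the cover $x$, and $\tz$ runs over the \emph{admissible} automorphisms of $x$ lifting $z$. Every lift is admissible, with one exception: in the prime case, if $D/\cyc z$ is $k$-deficient, then $\tz$ must have the same order as $z$.

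\begin{prop}\label{prop:log}
Summing over isomorphism classes of dessins,
\begin{equation}\label{eq:L}
L=\sum_D\frac1{|\Aut(D)|}\sum_{z\in\Aut(D)}\varphi(z)\,Q(D,z).
\end{equation}
\end{prop}
\begin{proof}
Let $a,b,\tz\in G_n$ generate a group which is transitive on the $A$-orbits and has $\tz$ in its center. All cycles of $\tz$ have the same length $d$ and the same monodromy $\zeta\in A$. So the abelian group $Z=Z_{d,\zeta}=\cyc{A,\tz\mid\tz^d=\zeta}$ acts freely. For a weight $w$, define
\begin{equation}\label{eq:S}
S(w)=\sum_{d,\zeta,E}\frac1{|Z|\,|\Aut(E)|}\sum_{\xi\in\Hom(H_E,Z)}w(\xi)\ch(u,\tz).
\end{equation}
Here $E$ runs over dessins, and $u,\tz$ act on the cover $\xi$. Note that $\ch(u,\tz)$ depends on $\xi$ only through its monodromies at the faces.

By \eqref{eq:nu} and the exponential formula, $\log F$ is the sum of $\ch(ba^{-1},\tz)$ over the transitive solutions of $a^m=b^m=\tz$, each divided by its number of automorphisms. The quotient of such a solution by $Z$ is a dessin $E$. The monodromy $y_v\in Z$ at a vertex of $E$ satisfies $y_v^{m_v}=\tz$. Hence $\tz=y^\ell$ for some $y\in Z$, where $\ell=\lcm_v m_v$.

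Conversely, suppose that $\tz=y^\ell$. The elements $y^{\ell/m_v}$ have the same product over the black vertices as over the white ones. The points of $E$ are the edges of a connected bipartite graph on the vertices. Using a spanning tree, we find $t\colon E\to Z$ whose product over each vertex $v$ is $y^{\ell/m_v}$. The map $(a,b)\mapsto(at,bt)$ preserves $ba^{-1}$, and is a bijection from the lifts with $a^m=b^m=1$ to those with $a^m=b^m=\tz$. Thus $\log F=S(w_0)$, where $w_0$ is $1$ if $\tz$ is an $\ell$-th power in $Z$ and is $0$ otherwise.

Now let $L'$ be the right side of \eqref{eq:L}. Write $\bx$ for the image of $\xi$ in $\Hom(H_E,Z/A)=\Hom(H_E,\BZ/d)$. Applying $\mathsf p_j$ to a term of $L'$ gives the term for $j$ copies of the cover, permuted cyclically, and this object has $j$ times as many automorphisms. Therefore $\sum_j\mathsf p_j[L']/j=S(w_1)$, where $w_1(\xi)$ is the weight of one component. Explicitly, $w_1=0$ in the prime case if $E$ is $k$-deficient and $\zeta\neq1$. Otherwise $w_1$ is the product, over the primes $p$ for which $E$ is $p$-deficient, of
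\begin{equation}\label{eq:local}
\begin{cases}
1&\text{if }\bx_p=0,\\
-1/(p-1)&\text{if $\bx_p$ has order $p$ and factors through $\deg|_{H_E}$},\\
0&\text{otherwise.}
\end{cases}
\end{equation}

Fix $d,\zeta,E$ and the monodromies at the faces. We show that $w_1$ has average $w_0$. The primary components of $\xi$ vary independently, so we may consider one prime $p$ for which $E$ is deficient. Suppose that $p\nmid|A|$. If $p\nmid d$, then $p$ affects neither weight. If $p\mid d$, then $w_0=0$. In that case the cyclic group $\deg(H_E)$ has order divisible by $p$, so exactly $p-1$ homomorphisms occur in the second line of \eqref{eq:local}. They vanish at all faces, as does $0$, and so the average of \eqref{eq:local} is zero.

If $p=k$ in the prime case, then $\tz_k$ is an $\ell$-th power exactly when $\zeta=1$ and $k\nmid d$. For $\zeta\neq1$ both weights vanish. For $\zeta=1$ we have $Z=A\times\BZ/d$, and the same argument applies. Hence $S(w_0)=S(w_1)$ and $L=L'$.
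\end{proof}

\begin{example}
Take $A=1$ and $m=2$. The dessins on which $u$ is trivial have one or two points, and they contribute $s_{(1)}+s_{(1,1)}$ to $L$. By Littlewood's identity the corresponding part of $F$ is $\sum_\lambda s_\lambda$, as expected.
\end{example}

\section{The contribution of a single dessin}\label{sec:single}
From now on we fix a pair $(u_0,\chi)$ and study the coefficient of $s_{u_0,\chi}$ in \eqref{eq:L}. Only dessins whose face lengths are the cycle lengths of $u_0$ contribute, and we consider no others. Let $\omega_D(z)$ be the coefficient in $Q(D,z)$. For a function $f$ on $\Aut(D)$ write
\[
[f]_D=\frac1{|\Aut(D)|}\sum_zf(z)\,\omega_D(z).
\]
All our functions satisfy $f(z^{-1})=\overline{f(z)}$, so these numbers are real. Let $c_0$ be the number of ways to assign monodromies in $A$ to the faces of $D$ so as to obtain the cycle types of $u_0$. It does not depend on $D$.

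\begin{lem}\label{lem:fixed}
Let $A\neq1$, and let $U$ be the complement in $\Sigma_D$ of a finite $\Aut(D)$-stable set. If $U$ has negative Euler characteristic, then
\[
\sum_{z\neq1}|H^1(U,A)^z|\leq\tfrac12|H^1(U,A)|.
\]
\end{lem}
\begin{proof}
Let $-h$ be the Euler characteristic, and let $z$ have prime order $q$. By Riemann--Hurwitz, $z-1$ has rank at least $h/2$ on $H^1(U,\mathbb Q)$. Its rank modulo any prime $p\neq q$ is the same. Over the $q$-adic integers, $H^1$ is a sum of trivial, cyclotomic and regular $\cyc z$-lattices \cite[\S74]{CR}. On these $z-1$ has rank $0,q-1,q-1$, and rank $0,q-2,q-1$ modulo $q$. So the rank modulo any odd prime is at least $h/4$.

Passing to a power of $z$, and using a composition series of $A$, we get $|H^1(U,A)^z|\leq|A|^{-h/4}|H^1(U,A)|$ for all $z\neq1$. Finally $|\Aut(D)|\leq42h$ by Hurwitz's bound, and $42h\cdot84^{-h}\leq1/2$.
\end{proof}

\begin{lem}\label{lem:kdef}
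In the prime case, $[\varphi]_D\geq0$ for every $k$-deficient $D$.
\end{lem}
\begin{proof}
Let $U$ be the complement of the $k$-deficient vertices. The $A$-covers with given monodromies at the faces form a coset of $H=H^1(U,A)$. Hence $\omega_D(1)=c_0\chi(1)|H|/k$. If $k$ does not divide the order of $z$, then $z$ has at most one admissible lift to each cover. Otherwise it has at most $k$, and $|\varphi(z)|\leq1/(k-1)$. In both cases $|\varphi(z)\omega_D(z)|\leq2c_0\chi(1)|H^z|/k$. By Lemmas \ref{lem:fixed} and \ref{lem:two} we are done, unless $U$ is a sphere with two punctures $v,v'$. In that case $\Aut(D)$ fixes both, and so is cyclic.

Fix the monodromies at the faces, and let $G=G'\times G_k$ be their stabilizer, with $G_k$ its Sylow $k$-subgroup. There are $k$ covers, distinguished by their monodromy at $v$. Choose $t\colon D\to A$ whose product over a vertex is non-trivial exactly for $v$ and $v'$. After multiplying its translates we may take $t$ to be $G'$-invariant. The pairs $(at^j,bt^j)$ then realize all $k$ covers on one set, with the same $u$ and the same lifts of $G'$. So the terms with $z\in G'$ are the same for all $k$ covers.

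In any other non-zero term, $z_k$ has order $k$ and has a lift of order $k$. The $k$-th power of such a lift generates the same group as the monodromy at $v$. So these terms occur only for the cover $x_0$ with trivial monodromy at $v$. Let $\widetilde G$ be the abelian group of all lifts of $G$ to $x_0$. Our terms add up to a positive multiple of
\[
\sum_{\tz\in\widetilde G}\chi(\tz)\,f(\tz_k)\prod_{p\neq k}\varphi_p(z).
\]
Here $f(1)=k$, and the other non-zero values of $f$ equal $-1/(k-1)$ and occur on at most $k^2-k$ elements. Thus $f$ is positive, and Lemma \ref{lem:cyclic} finishes the proof.
\end{proof}

We call the remaining dessins \emph{ordinary}. When $\gcd(m,|A|)=1$, every dessin is ordinary. For ordinary dessins, admissibility may be ignored in \eqref{eq:L}. Indeed, if $D/\cyc z$ is $k$-deficient and $\varphi(z)\neq0$, then $z_k$ has order $k$ and fixes a vertex. Every $A$-cover has trivial monodromy there, so all lifts of $z_k$ have order $k$, and all lifts of $z$ are admissible. We therefore redefine $Q$ and $\omega_D$ for ordinary dessins by allowing all lifts.

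\begin{lem}\label{lem:ordinary}
There is $c\geq0$, depending only on $(u_0,\chi)$, such that the following hold for every ordinary $D$ of genus $g$.
\begin{enumerate}
\item $\omega_D$ is positive, $\omega_D(1)=c|A|^{2g}$, and $|\omega_D(z)|\leq c\,|H^1(\Sigma_D,A)^z|$.
\item If $A\neq1$, $g\geq2$ and $|f|\leq f(1)=1$, then $[f]_D\geq c|A|^{2g}/(2|\Aut(D)|)$.
\item In the prime case, $\varphi_k$ is positive if $g\leq1$.
\end{enumerate}
\end{lem}
\begin{proof}
If the central subgroup $A$ is not in the kernel of $\chi$, or if the monodromies of $u_0$ have non-trivial product, then $\omega_D=0$ and we take $c=0$. Otherwise take $c=c_0\chi(1)$. The covers with given monodromies at the faces form a coset of $H^1(\Sigma_D,A)$. The function $\omega_D$ is the character of $\Aut(D)$ on the direct sum, over all these covers, of the module affording $\chi$. This gives (1), and (2) follows from Lemma \ref{lem:fixed}.

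For (3), we have $\varphi_k=1$ unless a subgroup $P$ of order $k$ fixes a vertex. As $k\geq7$, this forces $g=0$, with $\Aut(D)$ cyclic or dihedral. By Lemma \ref{lem:two} for $D/P$, the two fixed points of $P$ are not exchanged. So $\Aut(D)$ is cyclic, and Lemma \ref{lem:cyclic} applies.
\end{proof}

\section{Blocks}\label{sec:blocks}
Let $\pi$ be a set of primes which divide $m$ and do not divide $|A|$. The \emph{$\pi$-label} of a point of $D$ consists of the length of its face and the $\pi'$-parts of the lengths of its two vertices. Identify two points $x,y$ when $\gamma x$ and $\gamma y$ have the same label for all $\gamma\in\Gamma$. The quotient is a dessin $B$, whose points inherit the labels. Any dessin has at most one label-preserving map to $B$, and its automorphisms commute with this map. Let $\F(\pi,B,N)$ be the family of dessins having such a map of degree $N$. For fixed $\pi$ these families partition the dessins, and a family with one ordinary member has only ordinary members.

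Let $i$ be a face or vertex of $B$. For a face, let $e_i$ be the common local degree over $i$, and put $f_i=1$. For a vertex, let $e_i$ be the common $\pi'$-part of the local degrees, and let $f_i$ be the $\pi$-part of $m_i$. Then $\F(\pi,B,N)$ consists of all connected coverings of $B$ of degree $N$ in which every local degree over $i$ is $e_i$ times a divisor of $f_i$. For $p\in\pi$ put $M_p=\max_i(f_i)_p$.

\begin{df}
A prime $p\in\pi$ is \emph{removable} if $M_p=1$, or $pM_p\nmid N$, or $p=2$ and $N/e_i$ is odd for some face $i$.
\end{df}

As in Section \ref{sec:log}, a pair $(D,z)$ is described by $E=D/\cyc z$, the order $d$ of $z$, and a surjection $\bx\colon H_E\to\BZ/d$. We call a function of $(D,z)$ \emph{$p$-local} if it depends only on $E\to B$, $d$ and $\bx_p$. By \eqref{eq:local}, $\varphi_p$ is $p$-local. Put $\varphi_\pi=\prod_{p\in\pi}\varphi_p$. We consider sums
\begin{equation}\label{eq:block}
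\sum_{D\in\F(\pi,B,N)}[\Psi\varphi_\pi]_D,
\end{equation}
where the family is ordinary and $\Psi$ is a product of $q$-local functions for primes $q\notin\pi$.

\begin{lem}\label{lem:remove}
If $p$ is removable, then $\varphi_p$ may be replaced by a positive $p$-local function $\psi$ with $\psi(1)=1$, without changing \eqref{eq:block}.
\end{lem}
\begin{proof}
If $M_p=1$, then $\varphi_p=1$. If $p=2$ and an odd number of faces lie over $i$, then a Sylow $2$-subgroup of $\Aut(D)$ fixes a face. It is therefore cyclic and has a normal complement, so $\varphi_2$ is already positive. Assume now that $M_p>1$ and $pM_p\nmid N$. By Lemma \ref{lem:two} there are two vertices $v_0,v_1$ of $B$ which attain $M_p$. Say that $v_0$ is black.

The vertices of $D$ of length $e$ over $v_0$ are permuted by $\Aut(D)$ through a wreath product with base group a power of $\BZ/e$, each factor being generated by $a$. The character $j\mapsto\exp(2\pi\mathrm i\,je_{p'}/e_p)$ of $\BZ/e$ gives a linear character of this wreath product, trivial on the permutations. Let $\psi$ be the product of these characters over all $e$.

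We compute $\psi(z)$ as a product over the vertices $v$ of $E$ above $v_0$. Let $h\in\BZ/d$ be the monodromy at $v$, let $o$ be its order, and put $r=d/o$. There are $r$ vertices of $D$ above $v$, of length $|v|o$. On them $z^r=a^{|v|j}$, where $j$ is inverse to $h/r$ modulo $o$. So $v$ contributes
\begin{equation}\label{eq:rot}
\exp\big(2\pi\mathrm i\,|v|_{p'}^2\,d_{p'}\,(h/r_p)^{-1}/o_p\big),
\end{equation}
with the inverse taken modulo $o_p$. This shows that $\psi$ is $p$-local. If $p\nmid d$, then $\psi(z)=\varphi_p(z)=1$.

Let $p\mid d$. The sum of \eqref{eq:rot} vanishes when $h$ runs over a coset of the subgroup of order $p$. Indeed, if the coset has $o_p\leq p$, the values are all the $p$-th roots of unity. If $o_p\geq p^2$, they are a fixed multiple of all the $p$-th roots of unity.

Next, $E$ has a $p$-deficient vertex $v$ above $v_0$. Otherwise all local degrees of $E$ over $v_0$ would be divisible by $M_p$. Then $M_p$ would divide $N/d$, contrary to $pM_p\nmid N$. Likewise $E$ has a $p$-deficient vertex $v'$ above $v_1$. So there is $\eta\in\Hom(H_E,\BZ/d)$ of order $p$ with non-zero monodromy at $v$ and $v'$, and zero monodromy at all other vertices and faces. The product of the factors \eqref{eq:rot} sums to zero on every coset of $\cyc\eta$.

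Now write \eqref{eq:block} in the form \eqref{eq:S}, with $E$ running over coverings of $B$ of degree $N/d$. Fix $d,\zeta,E$, the monodromies at the faces, and the components $\xi_q$ for $q\neq p$. This fixes $\ch(u,\tz)$, the conditions on the labels, and all the other factors of the weight. As $p\nmid|A|$, what remains is a sum over the surjections $\xi_p\colon H_E\to\BZ/d_p$ with prescribed values at the faces. It is the sum over all such homomorphisms, minus the sum over those with values in $p\BZ/d_p$.

For the weight \eqref{eq:local}, and also for the product of the factors \eqref{eq:rot}, the first sum is zero. So is the second if $d_p\geq p^2$. If $d_p=p$, the second sum involves at most $\xi_p=0$, where both weights are $1$. Thus $\varphi_p$ and $\psi$ give the same total.
\end{proof}

We start with all primes dividing $m$ and not $|A|$ in $\pi$. We take $\Psi=\varphi_k$ in the prime case, and $\Psi=1$ otherwise. If a family has a removable prime $p$, we apply the Lemma and absorb $\psi$ into $\Psi$. We then split the family into families $\F(\pi\setminus\{p\},B',N')$, and treat each of these in the same way. The families which have no removable prime left are the \emph{blocks}. The \emph{value} of a block is its sum \eqref{eq:block}.

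By Lemma \ref{lem:kdef}, it remains to show that every block has non-negative value. In each block $|\Psi|\leq\Psi(1)=1$. Moreover $\Psi$ is positive if $g(D)\leq1$ or $A=1$. So Lemma \ref{lem:ordinary} disposes of the blocks with $\pi=\emptyset$, and we assume $\pi\neq\emptyset$ from now on.

Make $\Sigma_B$ an orbifold, with a cone point of order $n_i=e_if_i$ at each face or vertex $i$ for which $n_i>1$. Let $\Delta$ be its fundamental group, and put
\[
\mu=2g(B)-2+\sum_i(1-1/n_i).
\]
We call the block spherical, Euclidean or hyperbolic according as $\mu<0$, $\mu=0$ or $\mu>0$. Its members correspond to conjugacy classes of subgroups $H\leq\Delta$ of index $N$, and $\Aut(D)=N_\Delta(H)/H$. If $\Delta$ is not cyclic, the subgroups which occur are those meeting each conjugate of the $i$-th cone group inside its subgroup of order $f_i$.

\begin{lem}\label{lem:divide}
In a block, each $n_i$ divides $N$ and $\sum_i(N-N/n_i)$ is even. For each $p\in\pi$, at least two vertices have $(n_i)_p=M_p>1$, and $pM_p\mid N$.
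\end{lem}
\begin{proof}
The last statement follows from Lemma \ref{lem:two} and the absence of removable primes. It gives $f_i\mid N$, while $e_i$ divides $N$ and is prime to $f_i$. If $2\in\pi$, then $N$ and all the $N/n_i$ are even. If $2\notin\pi$, then in any member of the block the number of points over $i$ is congruent to $N/n_i$ modulo $2$. The parity follows from Riemann--Hurwitz.
\end{proof}

\section{Spherical and Euclidean blocks}\label{sec:flat}
In this section $\mu\leq0$. Then $\Sigma_B$ is a sphere, all members have genus at most one, and $\rho=\Psi\omega_D$ is positive. We have $\rho(1)=c$ in genus zero. The value of the block is
\[
\frac1N\sum_HI(H),\qquad I(H)=\sum_{z\in N_\Delta(H)/H}\varphi_\pi(z)\rho(z),
\]
where we now sum over subgroups rather than conjugacy classes. If $\varphi_\pi-\lambda\delta$ is positive, then $I(H)\geq\lambda\rho(1)$.

The $\pi$-part of $\deg|_{H_B}$ induces a homomorphism $\theta$ from $\Delta$ to a cyclic group. It sends the $i$-th cone generator to an element of order $f_i$. An automorphism of order $p\in\pi$ has non-zero degree exactly when its representatives have $\theta$-value outside $\theta(H)$.

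\begin{prop}\label{prop:spherical}
Spherical blocks have non-negative value.
\end{prop}
\begin{proof}
We show that $\varphi_\pi$ is positive. By Lemma \ref{lem:cyclic} we may assume that $\Aut(D)$ is not cyclic. Lemma \ref{lem:divide} excludes the signatures $(2,3,4)$ and $(2,3,5)$. It also excludes $(2,3,3)$, since $9\nmid12$. So the signature is $(2,2,l)$, and $\pi=\{2\}$, $M_2=2$ and $4\mid N$.

As $N_\Delta(H)/H$ is not cyclic, $H$ lies in the cone group of order $l$. If $H\neq1$, then $|H|=2$ and $N=l\equiv2\bmod4$, which is impossible. Thus $\Aut(D)=\Delta$. Every non-trivial $2$-element of $\Delta$ is conjugate into a cone group. If this group belongs to a vertex, the element is an involution with $\theta\neq0$, and $\varphi_2=-1$. If it belongs to a face, then $\theta$ vanishes on all powers of the element. None of these can be an involution fixing a vertex, so $\varphi_2=1$. Hence $\varphi_2=(-1)^\theta$ is a character.
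\end{proof}

\begin{prop}\label{prop:flat}
Euclidean blocks have non-negative value.
\end{prop}
\begin{proof}
Here $\Delta=T\rtimes\BZ_w$, with $T$ a plane lattice. The signature is $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$, for $w=2,3,4,6$ respectively. A subgroup $H$ has a lattice $\Lambda=H\cap T$ and a point group $H/\Lambda$. It gives a torus if the point group is trivial, and a sphere otherwise.

Call the block \emph{pure} if no face has $n_i$ divisible by a prime in $\pi$. In a pure block, inspection of the four abelianizations shows that $\theta$ is the $\pi$-part of the projection to $\BZ_w$, up to an automorphism. On a torus, $\varphi_p$ is then pulled back from the Sylow $p$-subgroup of $\BZ_w$. Its values there are $1$ at the identity, $-1/(p-1)$ on elements of order $p$, and $0$ on elements of order $4$. So $I(H)\geq0$ for the tori in a pure block.

\emph{The case $w=6$.} The block is pure by Lemma \ref{lem:divide}. A subgroup with point group of order $6$ has no automorphisms. Let $H$ have point group $\cyc R$ of order $p\in\{2,3\}$. Then $p\in\pi$ and $D$ is $p$-deficient. The translations in $\Aut(D)$ form the $p$-group $K=(T/\Lambda)^R$, on which $\varphi_\pi=\delta$. If $\Lambda$ is not $\BZ_6$-stable, then $\Aut(D)=K$. If $K=1$, then $\Aut(D)$ is cyclic. In both cases $I(H)\geq0$.

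Otherwise $j=|K|$ is $4$ for $p=2$ and $3$ for $p=3$. The subgroups $\cyc{\Lambda,tR}$ with $t\in T/\Lambda$ all belong to the block. They fall into $j$ classes of equal size under conjugation by $T$. An element of order $6/p$ fixes no non-zero element of the cokernel of $1-R$, so exactly one class is stable under $\Delta$. In the other $j-1$ classes, $\Aut(D)=K$ and $I(H)=c$. In the stable class, $\Aut(D)$ is $A_4$ or $S_3$. Outside $K$ the function $\varphi_\pi$ is constant, equal to $1$ or $-1/2$ for $A_4$, and to $\pm1$ for $S_3$. Hence $\varphi_\pi+(j-1)\delta$ is positive, and $I(H)\geq-(j-1)c$. The total is non-negative.

\emph{Spheres for $w\leq4$.} Now $\pi=\{p\}$, and at least two vertices have $f_i=w$. We claim that the spheres contribute at least $cJ$ to $\sum I(H)$, where $J$ is the number of subgroups in the block with point group of order $p$.

For any sphere, $\Aut(D)$ is a $p$-group and $D$ is $p$-deficient. If the point group has order $w$, then $\theta(H)=\theta(\Delta)$, so $\varphi_p=\delta$ and $I(H)=c$. This proves the claim for $w=2,3$.

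Let $w=4$, and let $H$ have point group of order $2$. Then $\theta(H)\supseteq\theta(T)$. So $\varphi_2=\delta-1_S$, where $S$ consists of involutions represented by quarter turns, and $I(H)\geq c-c|S|$. Each element of $S$ gives an overgroup of index $N/2$ in $\Delta$ with point group of order $4$, and this overgroup determines $H$. So $\sum_H|S|\leq\iota N/2$, where $\iota$ is the number of $\BZ_4$-stable lattices $\Lambda$ of index $N/2$ in $T$. For each such $\Lambda$ there are $N$ subgroups of index $N$ with lattice $(1+\mathrm i)\Lambda$ and point group of order $4$. As $\theta$ vanishes on $(1+\mathrm i)T=[T,\Delta]$, their half turns have $\theta\neq0$, and so they belong to the block. They contribute $c\iota N$, which proves the claim.

\emph{Tori for $w\leq4$.} We may assume that the block is not pure. For a torus $H=\Lambda$ of index $N/w$ in $T$, we have $\varphi_p=1$ on $T/\Lambda$, and the sum of $\rho$ over this subgroup is non-negative. Quarter turns fix vertices and have weight zero. Rotations $z$ of order $p$ occur only if $\Lambda$ is $\BZ_p$-stable, and there are then $(p-1)N/w$ of them. Since $p\nmid|A|$, they have no non-zero fixed vector in $H^1(\Sigma_D,A)$, so $|\rho(z)|\leq c$. Thus the tori contribute at least $-c\sigma(p-1)N/w$, where $\sigma$ is the number of $\BZ_p$-stable lattices of index $N/w$.

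The map $\theta$ is injective on a cone group of order $w$ and trivial on the cone group of some face. So it does not factor through $\BZ_w$, and $T_1=T\cap\ker\theta$ has index $p$ in $T$. As a $\BZ_p$-module $T_1$ is isomorphic to $T$, so it has $\sigma$ stable sublattices $\Lambda$ of index $N/w$. Let $R$ be a rotation of order $p$. For each $\Lambda$ there are $(p-1)N/w$ subgroups $\cyc{\Lambda,tR}$ with $\theta(tR)\neq0$. They have index $N$ and contain no rotation about a face, so they belong to the block. Hence $J\geq\sigma(p-1)N/w$, and the total is non-negative.
\end{proof}

\section{Main Result}\label{sec:main}
Consider a hyperbolic block with $\kappa$ cone points, and put $s=2g(B)+\kappa$. The usual inspection of signatures, whose extreme case is $(2,3,7)$, gives
\begin{equation}\label{eq:area}
\mu\geq1/42,\qquad \mu\leq s\leq126\mu.
\end{equation}
Below, $C$ denotes an absolute constant which may change from line to line.

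\begin{lem}\label{lem:count}
The orbifold has at most $C^{sN}(sN)^{2\gamma}$ connected coverings of degree at most $N$ and genus at most $\gamma$.
\end{lem}
\begin{proof}
Draw on $\Sigma_B$ a map with one vertex and $s-1$ edges, each of whose regions contains one cone point. Its preimage in a covering is a map with $e\leq sN$ edges. Once rooted above a fixed half-edge, this map determines the covering.

Delete the edges dual to a spanning tree of the dual graph. This leaves a map with one region, in which the deleted edges are non-crossing chords. That map is a plane tree together with at most $2\gamma$ further edges. So the original map is described by a root, two words of length at most $2e$ in three letters, and a matching of at most $4\gamma$ half-edges. There are at most $C^e(2e)^{2\gamma}$ such descriptions.
\end{proof}

We also need the theorem of Edmonds, Ewing and Kulkarni \cite{EEK}. Let $\ell=\lcm_in_i$. Put $\epsilon=1$ if $\ell$ is even and $\ell/n_i$ is odd for an odd number of cone points, and $\epsilon=0$ otherwise. The theorem says that the Fuchsian group $\Delta$ has a torsion-free subgroup of index $N$ if and only if $2^\epsilon\ell$ divides $N$.

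\begin{thm}\label{thm:main}
There is an absolute constant $k_0$ with the following property. Let $A$ be abelian of odd order at least $k_0$, and suppose that $|A|$ is prime or is prime to $m$. Then the $m$-th indicator of every simple $\D(A\wr S_n)$-module is a non-negative integer, for all $n$.
\end{thm}
\begin{proof}
By Sections \ref{sec:pre} and \ref{sec:blocks} and Propositions \ref{prop:spherical} and \ref{prop:flat}, it suffices to show that a hyperbolic block has non-negative value.

Lemma \ref{lem:divide} gives $2^\epsilon\ell\mid N$, so $\Delta$ has a torsion-free subgroup of index $N$. It defines a member $D_0$ of the block, with $2g(D_0)-2=\mu N\geq2$. By Lemma \ref{lem:ordinary}, $D_0$ contributes at least $c|A|^{2+\mu N}/(2N)$, and every other member of genus at least two contributes a non-negative amount.

A member of genus at most one contributes at least $-c|A|^2$. By Lemma \ref{lem:count} and \eqref{eq:area}, there are at most $C_1^{\mu N}$ of these, with $C_1$ absolute. Since $2N\leq84\mu N\leq84^{\mu N}$, the value of the block is at least
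\[
c|A|^2\big((|A|/84)^{\mu N}-C_1^{\mu N}\big).
\]
So we may take $k_0=\max(84^4,84C_1)$.
\end{proof}

Both parts of the Theorem in the Introduction follow.

\section{The symmetric groups}\label{sec:sym}
For $A=1$ a single covering of large genus no longer outweighs the others. When the degree is large, we can use many of them instead.

\begin{thm}\label{thm:sym}
There is an absolute constant $N_0$ such that, for $A=1$ and all $m$, every block has non-negative value, except possibly for hyperbolic blocks of degree $N<N_0$.
\end{thm}
\begin{proof}
Only hyperbolic blocks remain. A member without automorphisms contributes $c$, and any other member contributes at least $-c$. We show that the former are in the majority when $N$ is large. Write $g=g(B)$.

Let $j$ be divisible by every $n_i$. Let $h_j$ be the number of homomorphisms $\Delta\to S_j$ sending the $i$-th cone generator into the class $K_i$ of products of $j/n_i$ disjoint $n_i$-cycles. The formula of Frobenius gives $h_j=b_j\sigma_j$, where
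\[
b_j=j!^{\,2g-1}\prod_i|K_i|,\qquad
\sigma_j=\sum_{\lambda\vdash j}\frac{\prod_i\chi^\lambda(K_i)}{\chi^\lambda(1)^{2g-2+\kappa}}.
\]
Larsen and Shalev \cite{LaS} proved that $|\chi^\lambda(x)|\leq\chi^\lambda(1)^{1/r+o(1)}$ if $x$ has no cycle shorter than a fixed $r$. Replacing each $n_i$ by $\min(n_i,7)$ leaves the signature hyperbolic, so \eqref{eq:area} applies to it. Hence, for $j$ beyond an absolute bound, each term of $\sigma_j$ has absolute value at most $\chi^\lambda(1)^{-1/84}$. Moreover $\sum_\lambda\chi^\lambda(1)^{-t}\to2$ for every $t>0$ \cite[Theorem 1.1]{LiS}. So the $\sigma_j$ are bounded by an absolute constant. By the parity in Lemma \ref{lem:divide}, $\sigma_N\to2$ uniformly over all blocks.

The homomorphisms to $S_N$ with an invariant subset of size $j$ number at most $\binom Njh_jh_{N-j}$. From $\binom{N/r}{j/r}^r\leq\binom Nj$ we get
\[
\binom Nj\,b_jb_{N-j}\leq\binom Nj^{-\mu}b_N.
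\]
Also $h_j\neq0$ implies $\mu j\geq2$, by Riemann--Hurwitz. For such $j\leq N/2$, the factor $\binom Nj^{-\mu}$ is at most $1/N$ if $j\leq\sqrt N$, and at most $2^{-j/42}$ in any case. So for large $N$ at least $b_N$ of the homomorphisms are transitive. They define members of the block. Since $r^{N/r}(N/r)!\leq N^{N/r}$, the number of members is at least
\[
b_N/N!\geq C^{-sN}N^{\mu N}.
\]

A member with a non-trivial automorphism is a cyclic cover, of prime degree $d$, of a covering $E$ of degree $j=N/d$. The subgroup defining $E$ has at most $sj$ generators, so $E$ has at most $d^{sN/d}\leq2^{sN}$ such covers. If $\mu\leq4$, then $s$ is bounded and $2g(E)-2\leq\mu N/2$. Lemma \ref{lem:count} then leaves at most $C^{sN}N^{\mu N/2}$ choices for $E$. If $\mu>4$, we use that $S_j$ has at most $2^jj^{j(1-1/r)}$ elements of order dividing $r$, as these have at least $j/r$ cycles. This leaves at most $C^{sN}N^{(\mu+2)N/2}$ choices.

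In both cases at most $C^{sN}N^{3\mu N/4}$ members have a non-trivial automorphism. By \eqref{eq:area}, this is less than half of all members once $N$ exceeds an absolute constant.
\end{proof}

The conjecture for $\D(S_n)$ would therefore follow, for all $m$ and $n$, from the non-negativity of the hyperbolic blocks of degree less than $N_0$. We leave this open.

\begin{thebibliography}{99}
\bibitem{B} P. Bantay, \emph{Symmetric products, permutation orbifolds and discrete torsion}, arXiv:hep-th/0004025.
\bibitem{Co} R. Courter, \emph{Computing higher indicators for the double of a symmetric group}, arXiv:1206.6908.
\bibitem{CR} C. W. Curtis and I. Reiner, \emph{Representation theory of finite groups and associative algebras}, Interscience, 1962.
\bibitem{EEK} A. L. Edmonds, J. H. Ewing and R. S. Kulkarni, \emph{Torsion free subgroups of Fuchsian groups and tessellations of surfaces}, Invent. Math. 69 (1982), 331--346.
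\bibitem{E} P. Etingof, \emph{On some properties of quantum doubles of finite groups}, J. Algebra 394 (2013), 1--6; arXiv:1208.4874.
\bibitem{GM} R. Guralnick and S. Montgomery, \emph{Frobenius--Schur indicators for subgroups and the Drinfel'd double of Weyl groups}, Trans. Amer. Math. Soc. 361 (2009), 3611--3632.
\bibitem{IMM} M. Iovanov, G. Mason and S. Montgomery, \emph{FSZ-groups and Frobenius--Schur indicators of quantum doubles}, arXiv:1208.4153.
\bibitem{JS} G. A. Jones and D. Singerman, \emph{Theory of maps on orientable surfaces}, Proc. London Math. Soc. (3) 37 (1978), 273--307.
\bibitem{KSZ} Y. Kashina, Y. Sommerh\"auser and Y. Zhu, \emph{On higher Frobenius--Schur indicators}, Mem. Amer. Math. Soc. 181 (2006), no. 855.
\bibitem{K} M. Keilberg, \emph{Automorphisms of the doubles of purely non-abelian finite groups}, arXiv preprint, 2013.
\bibitem{LaS} M. Larsen and A. Shalev, \emph{Characters of symmetric groups: sharp bounds and applications}, Invent. Math. 174 (2008), 645--687.
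\bibitem{LiS} M. W. Liebeck and A. Shalev, \emph{Fuchsian groups, coverings of Riemann surfaces, subgroup growth, random quotients and random walks}, J. Algebra 276 (2004), 552--601.
\bibitem{M} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.
\bibitem{Sc} T. Scharf, \emph{Die Wurzelanzahlfunktion in symmetrischen Gruppen}, J. Algebra 139 (1991), 446--457.
\bibitem{Sch} P. Schauenburg, \emph{Higher Frobenius--Schur indicators for Drinfeld doubles of finite groups through characters of centralizers}, arXiv:1604.02378.
\end{thebibliography}
\end{document}
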